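Claude

*Autonomous unpublished manuscript*

# COUNTING L-SUPPORTED EXTREMAL RAYS

## Introduction: how many rays?

A projective manifold may have infinitely many extremal rays, but the rays whose contractions have large fibers are constrained by its topology. This was discovered by Wiśniewski [12]. He called an extremal ray $R$ of an $n$-dimensional manifold $X$ *L-supported* if the Hard Lefschetz property fails on the whole hyperplane $R^\perp\subset H^2(X,\mathbf R)$. Such a ray has a multiplicity $m(R)$, which for a Mori ray is at least its length minus one. By adding up the degrees of the Lefschetz determinants he obtained
$$\sum_R m(R)\ \le\ \sum_{k=1}^n k\,b_{n-k}(X),$$
and he asked for the best bound on the number of L-supported rays.

Individual rays are now well understood. De Cataldo and Migliorini [4] proved that the Lefschetz property fails exactly when the contraction is not semismall, and Hu [7] described the kernel of the Lefschetz map in the first degree where it fails. These results treat one contraction at a time, and I know of no later improvement of the estimate above.

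The main result of this paper (Theorem 2.3 and Corollary 2.4) is the inequality
$$\sum_R m(R)\ \le\ \lambda(X):=\sum_{q=0}^n b_{2q}(X)-\max_q b_{2q}(X).$$
Thus the factors $k$ and the odd Betti numbers disappear. The same bound holds for the sum of the defects of semismallness of *all* elementary contractions of $X$, with no condition on $K_X$. The Betti numbers can also be replaced by ranks of groups of algebraic cycles.

In every dimension $\lambda$ is the least bound which is linear in the Betti numbers: any other such bound is at least $\lambda(X)$ for every $X$ (Theorem 3.2). This settles the question of the best linear bound for rays counted with multiplicities. For example, on the blow-up of $\mathbf P^n$ in $s$ points, $n\ge3$, the exceptional divisors contribute $(n-2)s$ and $\lambda=(n-2)s+n$, whereas the earlier bound grows like $\lfloor (n-1)^2/4\rfloor\, s$.

In particular $\sum_R(l(R)-1)\le\lambda(X)$, where $R$ runs over the Mori rays and $l(R)$ is the length. For Fano manifolds this sum was introduced by Fujita [6], and Pearson [10] showed that no polynomial in $n$ bounds it.

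If multiplicities are ignored, I expect the largest even Betti number alone to be the right bound. For $n\le5$ I prove this up to the additive constant $n$ (Theorem 4.1). I have not been able to prove it for $n\ge6$.

Section 1 deals with a single contraction and relies on the Decomposition Theorem. Section 2 compares different contractions. Estimating the dimension of chains of fibers is a known method, see [11], [3], [1], usually applied to rays of fiber type or to linearly independent classes. Here neither assumption is available. Instead the rays are ordered by a slope, which makes certain intersection matrices triangular. Section 3 contains the examples which prove optimality, and Section 4 treats low dimensions.

## Notation and definitions.

Throughout, $X$ is a complex projective manifold of dimension $n$ and $A$ is a fixed ample class on $X$. Subvarieties are closed and irreducible, and cohomology has real coefficients. The space $N_q(X)$ of real $q$-cycles modulo numerical equivalence has dimension $\rho_q\le b_{2q}$, and $\rho=\rho_1$ is the Picard number.

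By the Hard Lefschetz Theorem the numbers $g_j=b_j-b_{j-2}$, $0\le j\le n$, are non-negative, and $b_{2q}$ is the sum of the $g_{2c}$ with $c\le\min(q,n-q)$. Hence
$$\lambda(X)=\sum_{q=1}^n\min(b_{2q-2},b_{2q})=\sum_{0\le 2c<n}(n-2c)\,g_{2c}.\tag{$\dagger$}$$

An *elementary contraction* is a surjective morphism $\varphi:X\to Y$ with connected fibers onto a normal projective variety, such that $\varphi^*N^1(Y)$ is a hyperplane in $N^1(X)$. The contracted curves span an extremal ray $R$ of the closed cone of curves, and this hyperplane is $R^\perp\cap N^1(X)$. The ray determines the contraction. We call it *contractible* and write $\varphi_R:X\to Y_R$. By $L=L_R$ we denote the pullback of a very ample class from $Y_R$.

As in [12], the term L-supported is applied to Mori and crepant rays. For these rays $R^\perp=\varphi_R^*H^2(Y_R)$ in $H^2(X)$, by [12, Theorem 2.4]. For $1\le k\le n$ and $\chi\in H^2(X)$, let $\delta_k(\chi)$ be the determinant of the form $(v,w)\mapsto v\cdot w\cdot\chi^k$ on $H^{n-k}(X)$. The ray $R$ is *L-supported of type* $k$ if the equation of $R^\perp$ divides the polynomial $\delta_k$.

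A ray may have several types. We count it once, and define $m(R)$ as the multiplicity of this factor for the largest type. If $R$ is not L-supported we put $m(R)=0$. (If the multiplicities for all types are added, the bound of [12] is attained by $\mathbf P^n$.)

Given $\varphi$ and a subvariety $S\subset X$, we put
$$c(S)=n-\dim S,\qquad z(S)=\dim\varphi(S),\qquad d(S)=\dim S-z(S).$$
The *defect* of $S$ is
$$r(S)=d(S)-c(S)=2\dim S-\dim\varphi(S)-n.$$
The defect $r(R)\ge 0$ of the ray is the maximum of these numbers, and $\varphi$ is *semismall* if $r(R)=0$. We denote by $F_S$ a general fiber of $S\to\varphi(S)$. The class $S\cdot L^{z(S)}$ is a positive multiple of the class of $F_S$.

The length $l(R)$ of a Mori ray is the least anticanonical degree of a rational curve in $R$. The fiber-locus inequality ([8], [11], see [12, Theorem 3.2]) says that $r(S)\ge l(R)-1$ for every component $S$ of the union of the contracted curves.

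## 1. Essential subvarieties.

In this section we fix an elementary contraction $\varphi:X\to Y$ of a ray $R$. Let $K=R\varphi_*\mathbf R_X[n]$ and let $P_j$ be its $j$-th perverse cohomology sheaf. We use the following result of [2], see also [5, Section 2.1].

**Decomposition Theorem.**

(a) *There is an isomorphism $K\simeq\bigoplus_jP_j[-j]$. Each $P_j$ is a finite direct sum of intersection complexes $IC_V(\mathcal E)$, where $V\subset Y$ is a subvariety and $\mathcal E\ne0$ is a semisimple local system on a smooth dense open subset of $V$.*

(b) *For $j\ge0$, cup product with $A^j$ induces an isomorphism $P_{-j}\simeq P_j$.*

(c) *Cup product with $L$ respects the decomposition $H^{n+l}(X)\simeq\bigoplus_j\mathbb H^{l-j}(Y,P_j)$, and $L^l:\mathbb H^{-l}(Y,P_j)\to\mathbb H^{l}(Y,P_j)$ is an isomorphism for $l\ge0$.*

The varieties $V$ in (a) are called the *supports* of $P_j$.

**Lemma 1.1.** *If $V$ is a support of $P_j$, then $V=\varphi(S)$ for a subvariety $S$ with $r(S)\ge|j|$.*

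**Proof.** By (b) we may assume $j\ge0$. By (a), the fiber over a general point of $V$ has non-zero cohomology in degree $n-\dim V+j$. So its dimension $d$ satisfies $2d+\dim V-n\ge j$. Take for $S$ a component of $\varphi^{-1}(V)$ which dominates $V$ and has $d(S)=d$. ∎

**Definition.** A subvariety $S$ is *essential* for $R$ if $r(S)>0$ and $r(S')\le r(S)$ for every subvariety $S'$ with $\varphi(S')\supset\varphi(S)$.

Let $S$ be essential and $Z=\varphi(S)$. The essential subvarieties with image $Z$ are precisely the components of largest dimension among those components of $\varphi^{-1}(Z)$ which dominate $Z$. We call this finite set a *packet*. The numbers $c,d,z,r$ are constant on a packet.

**Lemma 1.2.** *Among the subvarieties of positive defect, those of largest defect are essential, and so are those of largest dimension.*

**Proof.** The first statement is clear. Let $S$ have largest dimension, and suppose that $\varphi(S')\supset\varphi(S)$ and $r(S')>r(S)$. Then $c(S')\ge c(S)$, so $d(S')>d(S)$. All fibers of $S'\to\varphi(S')$ have dimension at least $d(S')$. Hence $S'$ contains a subvariety $S''$ with $\varphi(S'')=\varphi(S)$ and $d(S'')>d(S)$. It has positive defect and larger dimension than $S$, a contradiction. ∎

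The next statement is a form of the nondegeneracy of the refined intersection forms of [5].

**Proposition 1.3.** *Let $S_1,\dots,S_t$ be a packet with image $Z$ and invariants $c,d,z,r$.*

(i) *The matrix $(F_{S_i}\cdot S_j\cdot A^r)_{i,j}$ is nonsingular.*

(ii) *If $IC_Z(\mathcal E_+)$ is the part of $P_r$ with support $Z$, then $\dim\mathbb H^z(Y,IC_Z(\mathcal E_+))=t$.*

**Proof.** Let $IC_Z(\mathcal E_-)$ be the part of $P_{-r}$ with support $Z$. Choose a Zariski open set $U\subset Y$ which meets $Z$ and misses all supports not containing $Z$. By Lemma 1.1 and the definition of essential, $P_j|_U=0$ for $|j|>r$.

Let $\iota:Z^\circ=Z\cap U\to U$ be the inclusion. After shrinking $U$ we may assume that $Z^\circ$ is smooth, that $\mathcal E_\pm$ are defined on it, and that every component of $\varphi^{-1}(Z^\circ)$ dominates it. By the support conditions for intersection complexes we may also assume the following: for each summand $IC_V(\mathcal E)$ with $V\supsetneq Z$, the complex $\iota^*IC_V(\mathcal E)$ lives in degrees $<-z$ and $\iota^!IC_V(\mathcal E)$ lives in degrees $>-z$.

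It follows that $\iota^!K$ has no cohomology in degrees below $-z-r$, and that
$$\mathcal H^{-z-r}(\iota^!K)=\mathcal E_-,\qquad \mathcal H^{-z+r}(\iota^*K)=\mathcal E_+ .$$
Consider the natural map $\iota^!K\to\iota^*K$ followed by cup product with $A^r$. The induced map $\theta:\mathcal E_-\to\mathcal E_+$ is the component with support $Z$ of the isomorphism $P_{-r}\simeq P_r$. So $\theta$ is an isomorphism.

We have $n-z-r=2c$ and $n-z+r=2d$. Therefore
$$H^0(Z^\circ,\mathcal E_-)=H^{BM}_{2n-2c}(\varphi^{-1}(Z^\circ)),\qquad(\mathcal E_+)_y=H^{2d}(\varphi^{-1}(y)),$$
and the first space has the fundamental classes of the $S_j$ as a basis.

Let $\sigma=\sum a_jS_j$ with not all $a_j$ zero. Then $\theta(\sigma)$ is a non-zero section of a local system on the connected space $Z^\circ$, so it is non-zero at a general point $y$. Its value there is the restriction of $\sigma\cdot A^r$ to the fiber. Hence $G\cdot\sigma\cdot A^r\ne0$ for some $d$-dimensional component $G$ of $\varphi^{-1}(y)$.

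Now $G$ is a component of some $F_{S_i}$. All components of $F_{S_i}$ are homologous in $X$, as one sees from the Stein factorization of the map to $Z$ from a resolution of $S_i$. Thus $F_{S_i}\cdot\sigma\cdot A^r\ne0$, which proves (i).

The space in (ii) is dual to $H^0(Z^\circ,\mathcal E_+^\vee)$. Its dimension is $t$ because $\mathcal E_+\simeq\mathcal E_-$ is semisimple. ∎

We can now compute the multiplicity. In the proof below, the lower bound follows [12, Proposition 3.1], and the description of the kernel is also a case of [7, Theorem 1.3]. The semismall case is due to [4].

**Proposition 1.4.** *Let $R$ be a Mori or crepant ray. If $\varphi$ is semismall, then $R$ is not L-supported. Otherwise let $c$ be the least codimension of a subvariety of positive defect. There are finitely many such subvarieties $S_1,\dots,S_t$ of codimension $c$, the largest type of $R$ is $k=n-2c$, and*
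$$m(R)=r(S_1)+\dots+r(S_t).$$

**Proof.** If $\varphi$ is semismall, then $P_j=0$ for $j\neq0$ by Lemma 1.1. By (c), no $\delta_l$ vanishes at $L\in R^\perp$.

Assume that $\varphi$ is not semismall, and write $r_i=r(S_i)$, so that $z(S_i)=k-r_i$. By Lemma 1.2 the $S_i$ are essential, and they form a union of packets. Take finitely many of these packets, ordered by decreasing $z$, and form the matrix
$$M=(F_{S_i}\cdot S_j\cdot A^{r_i}).$$
An entry vanishes unless $\varphi(S_i)\subset\varphi(S_j)$. So $M$ is block triangular, and it is nonsingular by 1.3(i). Thus the classes $[S_i]\in H^{n-k}(X)$ are linearly independent. In particular their number $t$ is finite, and from now on $M$ includes all of them.

Put $Q^l=\bigoplus_{j\ne0}\mathbb H^{l-j}(Y,P_j)$. Let $V$ be a support of $P_j$ with $j\neq0$, and let $S$ be given by Lemma 1.1. A summand with support $V$ can contribute to $Q^l$ only if
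$$l\le\dim V+j\le\dim V+r(S)=2\dim S-n\le k.$$
So $Q^l=0$ for $l>k$. For $l=k$ we must have $S=S_i$ and $j=r_i$ for some $i$, and then 1.3(ii) gives $\dim Q^k=t$.

By (c), the cokernel of $L^l:H^{n-l}(X)\to H^{n+l}(X)$ is a quotient of $Q^l$. Hence $\delta_l(L)\ne0$ for $l>k$, and the kernel of $L^k$ on $H^{n-k}(X)$ has dimension at most $t$. This kernel contains the classes $[S_i]$, so they are a basis of it.

Complete the $[S_i]$ to a basis of $H^{n-k}(X)$. Write $\chi=\eta+uA$ with $\eta\in R^\perp=\varphi^*H^2(Y)$. Since $[S_i]\cdot\eta^{z(S_i)+1}=0$, the $i$-th row of the matrix defining $\delta_k(\chi)$ is divisible by $u^{r_i}$. Divide these $t$ rows by these powers, and then set $u=0$ and $\eta=L$. We obtain a matrix
$$\begin{pmatrix}M'&*\\0&M''\end{pmatrix}.$$
Here $M'$ is $M$ with its rows multiplied by positive numbers, and $M''$ represents the form defined by $L^k$ modulo its kernel. Both are nonsingular, so $u$ divides $\delta_k$ exactly $\sum r_i$ times. ∎

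For a Mori ray with $l(R)\ge2$, a component of largest dimension of the union of the contracted curves is one of the $S_i$. So $m(R)\ge l(R)-1$ for every Mori ray.

## 2. Slopes and the bound.

Fix a finite set of contractible rays of $X$. For each of them let $\gamma_R\in R$ be the class with $A\cdot\gamma_R=1$. Choose $D\in N^1(X)$ such that the *slopes* $\mu_R=D\cdot\gamma_R$ are pairwise distinct. The class $\mu_RA-D$ vanishes on $R$, hence
$$\mu_RA-D=\varphi_R^*B_R\quad\text{for some } B_R\in N^1(Y_R).$$

**Definition.** Let $S$ be essential for $R$. We denote by $e(S)$ the largest dimension of a subvariety $W\subset\varphi_R(S)$ on which $B_R$ is nef. Points are allowed, so $e(S)\ge0$. The *interval* of $S$ is
$$I(S)=\{q\in\mathbf Z:\ c(S)+e(S)<q\le d(S)+e(S)\}.$$

The interval is contained in $\{1,\dots,n\}$, has exactly $r(S)$ elements, and depends only on the packet. A subvariety may be essential for several rays, so we always regard it as given together with its ray.

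For each $S$ fix a subvariety $W$ as in the definition, of dimension $e=e(S)$. The fibers of $S$ over $W$ may be larger than the general one, so we use the following cycle in place of the preimage of $W$.

**Lemma 2.1.** *There is an effective cycle $T_S$ of dimension $d(S)+e$, supported in $\varphi_R^{-1}(W)$, such that $T_S\cdot L_R^{e}\equiv a_SF_S$ with $a_S>0$.*

**Proof.** Let $Z=\varphi_R(S)$. The general fibers of $S\to Z$ define a rational map from $Z$ to the Hilbert scheme of $X$. Let $\nu:Z'\to Z$ be the closure of its graph. We get a flat family $\pi:\mathcal F\to Z'$ of relative dimension $d(S)$ and a map $\psi:\mathcal F\to X$ with $\varphi_R\psi=\nu\pi$.

Choose a subvariety $W'\subset Z'$ of dimension $e$ with $\nu(W')=W$, and put $T_S=\psi_*\pi^*[W']$. Intersecting $W'$ with the pullbacks of $e$ hyperplane sections of $Y_R$ gives a zero-cycle of some degree $a_S>0$. It is algebraically equivalent to $a_S$ times a general point of $Z'$. Applying $\psi_*\pi^*$ gives the claim. ∎

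**Lemma 2.2.** *Let $S$ be essential for $R$ and $S'$ essential for $R'$, with $\mu_R<\mu_{R'}$. If the support of $T_S$ meets $S'$, then every element of $I(S)$ is smaller than every element of $I(S')$.*

**Proof.** Let $V$ be a component of the intersection of $S'$ with a component of $T_S$. Since $X$ is smooth,
$$\dim V\ge d(S)+e(S)-c(S').$$
The class $\varphi_R^*B_R$ is nef on $V$, because $\varphi_R(V)\subset W$. Therefore
$$\varphi_{R'}^*B_{R'}=\varphi_R^*B_R+(\mu_{R'}-\mu_R)A$$
is positive on every curve in $V$. It follows that $\varphi_{R'}$ is finite on $V$ and that $B_{R'}$ is nef on $\varphi_{R'}(V)\subset\varphi_{R'}(S')$. Thus $e(S')\ge\dim V$, which gives
$$c(S')+e(S')\ge d(S)+e(S).\qquad∎$$

**Theorem 2.3.** *For every projective manifold $X$ of dimension $n$,*
$$\sum_R\ \sum_{S\text{ essential for }R}r(S)\ \le\ \sum_{q=1}^n\min(\rho_{q-1},\rho_q)\ \le\ \lambda(X),$$
*where $R$ runs over all contractible rays of $X$.*

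**Proof.** The second inequality follows from $(\dagger)$. For the first, it is enough to bound the sum over an arbitrary finite union of packets. We apply the construction above to the rays involved.

For $1\le q\le n$, let $\Sigma_q$ be the set of those $S$ in this union for which $q\in I(S)$. It is again a union of packets, and $\sum r(S)=\sum_q|\Sigma_q|$. So it suffices to prove that $|\Sigma_q|\le\rho_p$ for $p=q-1$ and for $p=q$.

Let $S\in\Sigma_q$ have ray $R$ and invariants $c,d,e$. Then $c+e\le p\le d+e$, so we can define
$$\alpha_S=T_S\cdot A^{d+e-p}\in N_p(X),\qquad \beta_S=S\cdot L_R^{e}\cdot A^{p-c-e}\in N_{n-p}(X).$$
Order the packets of $\Sigma_q$ lexicographically by the triple $(\mu_R,\,e,\,-z)$, breaking ties arbitrarily. We claim that $\alpha_S\cdot\beta_{S'}=0$ whenever the packet of $S$ strictly precedes the packet of $S'$. Let $R'$ be the ray of $S'$. There are three cases.

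(1) Suppose $\mu_R<\mu_{R'}$. Both intervals contain $q$, so the support of $T_S$ misses $S'$ by Lemma 2.2.

(2) Suppose $R=R'$ and $e(S)<e(S')$. The support of $T_S$ is mapped into a variety of dimension $e(S)$, so $T_S\cdot L_R^{e(S')}=0$.

(3) Suppose $R=R'$, $e(S)=e(S')$ and $z(S)\ge z(S')$. The packets are different, so $\varphi_R(S)\not\subset\varphi_R(S')$ and $F_S$ misses $S'$. The product vanishes by Lemma 2.1.

This proves the claim. If $S$ and $S'$ lie in the same packet, Lemma 2.1 gives
$$\alpha_S\cdot\beta_{S'}=a_S\;F_S\cdot S'\cdot A^{r(S)}.$$
Thus the matrix $(\alpha_S\cdot\beta_{S'})$ is block triangular, and its diagonal blocks are nonsingular by Proposition 1.3(i). Hence the classes $\alpha_S$ are linearly independent in $N_p(X)$. ∎

**Corollary 2.4.** *Each of the following numbers is at most $\sum_q\min(\rho_{q-1},\rho_q)$, and hence at most $\lambda(X)$:*

(i) *the sum of $m(R)$ over the L-supported rays;*

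(ii) *the sum of $r(R)$ over all contractible rays;*

(iii) *the sum of $l(R)-1$ over the Mori rays.*

**Proof.** By Lemma 1.2 and Proposition 1.4, both $r(R)$ and $m(R)$ are at most the inner sum in Theorem 2.3. Finally, $l(R)-1\le m(R)$. ∎

**Remark 2.5.** If $R$ is of fiber type, then $X$ itself is essential for $R$, by Lemma 1.2. By Lemma 2.2 the corresponding intervals of different rays are disjoint. So we recover the inequality $\sum(n-\dim Y_R)\le n$ of [11]. In particular there are at most $n$ rays of fiber type.

## 3. Optimality.

In view of $(\dagger)$, we need manifolds on which one number $g_{2c}$ dominates the others and is almost entirely accounted for by rays of defect $n-2c$. As in Kawamata's example of a small contraction [9], we use successive blow-ups.

**Proposition 3.1.** *Fix $n$ and $c$ with $1\le c<n/2$. For every $s\ge1$ there is a projective manifold $X_s$ of dimension $n$ and Picard number $cs+c+1$ with at least $s^c$ Mori rays of length $n-2c+1$. As $s\to\infty$,*
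$$g_{2c}(X_s)=s^c+O(s^{c-1}),\qquad g_j(X_s)=O(s^{c-1})\ \text{ for }j\ne2c.$$

**Proof.** Let $d=n-c$ and $P=\mathbf P^d\times(\mathbf P^1)^c$. Take distinct coordinate hyperplanes $\Pi_1,\dots,\Pi_c\subset\mathbf P^d$ and a set $\Lambda\subset\mathbf P^1$ of $s$ points. Put
$$C_i=\Pi_i\times\{x\in(\mathbf P^1)^c:\ x_i\in\Lambda\}.$$
Each $C_i$ is smooth of codimension two, with $s$ components. The $C_i$ are mutually transversal, because locally they are defined by disjoint pairs of coordinates. Let $X_s$ be obtained by blowing them up one after another.

An intersection of $j$ of the $C_i$ consists of $s^j$ copies of $\mathbf P^{d-j}\times(\mathbf P^1)^{c-j}$. By the blow-up formula $X_s$ has no odd cohomology, and
$$\sum_qb_{2q}t^q=\sum_{j=0}^c\binom cj s^j\,t^j(1+t)^{c-j}(1+t+\dots+t^{d-j}).$$
The coefficient of $s^c$ is $t^c+\dots+t^{n-c}$. This gives the statements on the $g_j$.

Let $h$ and $f_i$ be the pullbacks of the hyperplane classes of the factors of $P$. Let $E_{i,b}$, $b\in\Lambda$, be the exceptional divisors over the components of $C_i$. Together these classes form a basis of $N^1(X_s)$.

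Fix $a=(a_1,\dots,a_c)\in\Lambda^c$. Each $C_i$ cuts a hyperplane on $\mathbf P^d\times\{a\}$, so this projective space lifts to $X_s$. A line $\ell_a$ in it has degree $1$ on $h$ and on each $E_{i,a_i}$, and degree $0$ on the other basis elements. In particular
$$-K_{X_s}\cdot\ell_a=d+1-c=n-2c+1.$$

The equations of the centers show that $h+f_i-E_{i,a_i}$ and $h+sf_i-\sum_bE_{i,b}$ are base point free. Hence so is
$$L_a=\sum_{i=1}^c\Big(f_i+(h+f_i-E_{i,a_i})+\big(h+sf_i-\sum_bE_{i,b}\big)\Big),$$
and $L_a\cdot\ell_a=0$.

Let $\Gamma$ be an irreducible curve with $L_a\cdot\Gamma=0$. Then all $3c$ summands vanish on $\Gamma$, that is,
$$f_i\cdot\Gamma=0,\qquad E_{i,a_i}\cdot\Gamma=h\cdot\Gamma,\qquad\sum_{b\ne a_i}E_{i,b}\cdot\Gamma=0.$$
By the first equation $\Gamma$ meets at most one $E_{i,b}$ for each $i$, so every term of the last sum is zero. Thus $\Gamma\equiv(h\cdot\Gamma)\,\ell_a$.

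So all curves contracted by the morphism given by $|L_a|$ are numerically integral multiples of $\ell_a$. The relative cone of curves of this morphism is a face of the closed cone of curves. Therefore $\ell_a$ spans a Mori ray, of length $n-2c+1$. Different $a$ give different rays. ∎

**Theorem 3.2.** *Fix $n$. Let $\Phi$ be a real linear function of the Betti numbers, possibly with a constant term. Assume that one of the three sums in Corollary 2.4 is at most $\Phi(X)$ for every projective manifold $X$ of dimension $n$. Then $\Phi(X)\ge\lambda(X)$ for every such $X$.*

**Proof.** The sum (iii) is the smallest of the three, so $\Phi$ bounds it. By Poincaré duality and $g_0=1$ we can write $\Phi=\sum_{j=0}^n\kappa_jg_j$.

Taking $X=\mathbf P^n$ gives $\kappa_0\ge n$. For $1\le c<n/2$, take $X_s$ from Proposition 3.1, divide by $s^c$ and let $s\to\infty$. This gives $\kappa_{2c}\ge n-2c$.

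Finally, for $1\le j\le n$ take $X=V\times\mathbf P^{n-j}$, where $V\subset\mathbf P^{j+1}$ is a smooth hypersurface. As the degree of $V$ grows, $g_j(X)\to\infty$ while the other $g_i(X)$ stay constant. Hence $\kappa_j\ge0$.

Since all $g_j$ are non-negative, the theorem follows from $(\dagger)$. ∎

**Remark.** For odd $n\ge3$ and $c=(n-1)/2$, the number of L-supported rays of $X_s$ is asymptotic to $\lambda(X_s)$ even when they are counted without multiplicities.

## 4. Counting without multiplicities.

For $n\ge3$, a blow-up of $\mathbf P^n$ in points has at least $\max_qb_{2q}-1$ L-supported rays. So the following bound is optimal up to an additive constant.

**Theorem 4.1.** *If $n\le5$, then at most $\rho_2$ birational elementary contractions of $X$ are not semismall. Consequently $X$ has at most $\max_qb_{2q}+n$ L-supported rays.*

**Proof.** The second statement follows from the first by Proposition 1.4 and Remark 2.5. We will use repeatedly that any three distinct extremal rays are linearly independent.

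Let $\varphi_R$ be birational and not semismall. We say that $R$ is *of the first kind* if some prime divisor $S_R$ has positive defect. Then $d(S_R)\ge2$ and $z(S_R)\le n-3\le2$, and $S_R\cdot\gamma_R<0$ by the negativity lemma. Otherwise every subvariety of positive defect has $c\ge2$ and $d\ge3$. In this case $n=5$, and these subvarieties are essential threefolds contracted to points. We choose one of them as $S_R$.

In both cases put $F_R=F_{S_R}$, and let $G_R\in N_2(X)$ be the multiple of $F_R\cdot A^{d(S_R)-2}$ with $G_R\cdot A^2=1$. Every divisor class $E$ is numerically equal to $(E\cdot\gamma_R)A$ on $F_R$, so
$$G_R\cdot E=(E\cdot\gamma_R)\,\gamma_R.$$
We show that the $G_R$ are linearly independent. Suppose that $\sum_{R\in J}a_RG_R=0$, with $J\ne\emptyset$ and all $a_R\ne0$. Let $J_1\subset J$ be the set of rays of the first kind.

Assume first that $J_1=\emptyset$, and take $R\in J$. By 1.3(i), $G_R\cdot S\ne0$ for some $S$ in the packet of $S_R$. Threefolds contracted to points by different rays are disjoint, since otherwise they would share a curve. Intersecting the relation with $S$ gives $a_R=0$, a contradiction.

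So $J_1\ne\emptyset$. Draw an arrow $R\to R'$ if $R\in J$, $R'\in J_1$, $R\ne R'$ and $S_{R'}\cdot\gamma_R\ne0$. Intersecting the relation with $S_{R'}$ gives
$$\sum_{R\in J}a_R\,(S_{R'}\cdot\gamma_R)\,\gamma_R=0,$$
and the coefficient of $\gamma_{R'}$ is not zero. Hence at least three arrows end at each $R'\in J_1$.

Let $R\to R'$. Then $F_R\cap S_{R'}$ has a component $V$ of dimension at least $d(S_R)-1\ge1$, and $\varphi_{R'}$ is finite on $V$. Suppose that $V$ maps onto $\varphi_{R'}(S_{R'})$. Then every divisor class vanishing on $R$ and $R'$ is numerically trivial on $S_{R'}$, so all curves of $S_{R'}$ have classes in the plane spanned by $R$ and $R'$. This is impossible, because $S_{R'}$ contains a curve from every ray with an arrow to $R'$.

Therefore $1\le d(S_R)-1<z(S_{R'})\le2$. It follows that $n=5$, that all arrows start in $J_1$, and that $Z_R=\varphi_R(S_R)$ is a surface for every $R\in J_1$. Counting arrows, we find a ray $R\in J_1$ from which at least three of them start.

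For this $R$, let $R\to R'$, and let $B\in N^1(Y_R)$ be such that $\varphi_R^*B$ vanishes on $R'$. The class
$$S_R\cdot S_{R'}\cdot(\varphi_R^*B)^2=(B^2\cdot Z_R)\;F_R\cdot S_{R'}$$
is a multiple of $\gamma_R$. Since $\varphi_R^*B$ is also a pullback from $Y_{R'}$, the same class is a multiple of $\gamma_{R'}$, so it vanishes. As $F_R\cdot S_{R'}\ne0$, we get $B^2\cdot Z_R=0$.

Thus the non-zero quadratic form $B\mapsto B^2\cdot Z_R$ vanishes on three distinct hyperplanes of $N^1(Y_R)$. This contradiction completes the proof. ∎

## Appendix: remarks and questions.

Is the number of L-supported rays, counted without multiplicities, at most $\max_qb_{2q}(X)$ in every dimension? Theorem 2.3 gives this bound for each set $\Sigma_q$ separately, but its proof does not compare different values of $q$. The proof of Theorem 4.1 uses the restriction on the dimension to bound the number of arrows leaving a ray.

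For $n\le4$, Corollary 2.4 bounds the number of L-supported rays by $2\rho+2$. For $n\ge5$ there is no bound linear in $\rho$: by Proposition 3.1 the number can grow like $\rho^{\lfloor(n-1)/2\rfloor}$. Is it bounded by any function of $n$ and $\rho$?
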